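# Novel correlations in two dimensions: All conserved quantities and ladder operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all differential integrals of motion and all differential ladder operators of the planar many-body Hamiltonian of Murthy, Bhaduri and Sen. The result holds for any number of particles $N\ge3$ and any two- and three-body couplings that are not both zero. The integrals are the polynomials in the energy, the angular momentum and one Casimir operator. The ladder operators generate the known radial towers and nothing else, and no shift operator connects different couplings. Thus the model, which is integrable for two particles, is not integrable for any larger number. For a non-integer correlation exponent, no other choice of potential with the same pair correlation is integrable either.

---

The Calogero-Sutherland model (CSM) [1] can be solved completely because it has a large supply of differential operators. There are as many commuting integrals as particles. In an oscillator potential, ladder operators build every state from the ground state [2], and there are shift operators which change the coupling by one unit [3]. A model with comparable structure in higher dimensions has long been sought. Murthy, Bhaduri and Sen [4] proposed a candidate in the plane, built on the pair correlator

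$$X_{ij}=\vec r_i\times\vec r_j=x_iy_j-x_jy_i. \tag{1}$$

They obtained its ground state and a tower of excited states with a spectrum of the CSM form, and left the complete solution open.

Bhaduri, Khare, Law, Murthy and Sen [5] later found further polynomial solutions. They also showed that the two-body problem is integrable and reduces to a Heun equation. The construction has been extended to higher dimensions, to other confining potentials and to nearest-neighbour correlations [6]. The radial towers are explained by an $SU(1,1)$ algebra, which does not give the rest of the spectrum [7]. To our knowledge, it has not been decided for any $N\ge3$ whether a larger algebra exists, as it does in the CSM. In this paper we settle this question for all $N\geq 3$ and all couplings. We then show that, for a non-integer exponent, the obstruction comes from the correlator (1) itself.

In oscillator units the Hamiltonian of Ref. [4] is

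$$H=-\frac12\nabla^2+\frac12r^2+V,\qquad V=\frac{g_1}{2}\sum_{i\ne j}\frac{\vec r_j^{\,2}}{X_{ij}^2}+\frac{g_2}{2}\sum_{i,j,k\ \rm distinct}\frac{\vec r_j\cdot\vec r_k}{X_{ij}X_{ik}}. \tag{2}$$

Here $r=(\vec r_1,\dots,\vec r_N)\in\mathbb R^{2N}$, and $p$ will denote the corresponding momentum. For $g_1=g(g-1)$ and $g_2=g^2$, the ground state is

$$\Psi_0=\prod_{i<j}|X_{ij}|^g\,e^{-r^2/2},\qquad E_0=N+gN(N-1). \tag{3}$$

We keep $g_1$ and $g_2$ independent, and call the hypersurfaces $X_{ij}=0$ the walls.

Since $V$ is homogeneous of degree $-2$, the operators $K=r^2/2$, $D=-i(r\cdot\nabla+N)$ and $h=H-K$ close into an $SU(1,1)$ algebra. With $B_\pm=K-h\mp iD$,

$$[H,B_\pm]=\pm2B_\pm,\qquad B_+B_-=H(H-2)-\Lambda^2-N(N-2). \tag{4}$$

The Casimir operator is $\Lambda^2=-\nabla^2_{S^{2N-1}}+2r^2V$. All these operators commute with the total angular momentum $L=\sum_iL_i$, where $L_i=\vec r_i\times\vec p_i$. Our main result is that this list is complete.

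**(I)** *Let $N\ge3$ and $(g_1,g_2)\ne(0,0)$, and let $H'$ be the Hamiltonian (2) with any couplings $(g_1',g_2')$. Let $A\neq0$ be a differential operator of finite order, with smooth coefficients on a connected open set which avoids the walls. If*

$$H'A-AH=\lambda A \tag{5}$$

*for a constant $\lambda$, then $H'=H$, $\lambda=\pm2k$ with $k=0,1,2,\dots$, and*

$$A=B_\pm^{\,k}\,f(H,L,\Lambda^2) \tag{6}$$

*for a polynomial $f$. In particular, every differential operator commuting with $H$ is a polynomial in $H$, $L$ and $\Lambda^2$.*

No assumption is made about the symmetry of $A$ or its growth at the walls. Since the statement is local, it does not depend on the boundary conditions chosen at the walls. It also covers operators that act only on bosonic or only on fermionic wave functions.

The proof treats the potential as a perturbation of free motion and integrates it around loops in complex time. This is a complex form of Poincaré's obstruction to integrability, in the spirit of the work of Ziglin and Kozlov [8]. The main task is to solve the resulting conditions exactly for all $N$.

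We first need two facts about the generator of free motion, ${\cal S}=p\cdot\partial_r$. Let $u(r,p)$ be smooth in $r$ on a connected open set and a homogeneous polynomial of degree $k$ in $p$, and suppose that ${\cal S}u=f$.

*(a) The $r$-derivatives of order $k+1$ of the coefficients of $u$ are constant linear combinations of the $r$-derivatives of order $k$ of the coefficients of $f$. In particular, if $f$ is a polynomial in $(r,p)$, so is $u$.*

This is the standard finiteness property of Killing tensors. On polynomials, ${\cal S}$ and $r\cdot\partial_p$ generate an $sl(2)$ algebra whose weight is the degree in $p$ minus the degree in $r$. The raising operator ${\cal S}$ is injective on negative weights, and so on polynomials of degree $k+1$ in $r$ and $k$ in $p$. Applying this to the Taylor expansion of $u$ at each point gives (a).

For the second fact, let $r$ and $p$ be complex. Along the line $r+tp$, the function $X_{ij}$ is a quadratic in $t$. Call its discriminant $\delta$ and its zeros $t_\pm$, labelled so that $\dot X_{ij}(t_\pm)=\pm\sqrt\delta$. For a rational function $f$ define

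$$[f]_{ij}=\Big(\mathop{\rm Res}_{t=t_+}-\mathop{\rm Res}_{t=t_-}\Big)\,f(r+tp,p). \tag{7}$$

*(b) If $f={\cal S}u$ is rational, with poles only on the walls, then $[f]_{ij}=0$ for every pair.*

By (a), the derivatives of $u$ of order $k+1$ are rational, with poles only on the walls. Successive integration therefore continues $u$ analytically along any path in $\mathbb C^{2N}$ which avoids the walls.

Take a smooth point of the wall $X_{ij}=0$ that lies on no other wall. In a small neighbourhood of this point, a loop avoiding the wall is contractible whenever $X_{ij}$ has winding number zero along it. A line which is nearly tangent to the wall there, in a generic tangent direction, meets it at two nearby points $t_\pm$. The figure-eight loop which circles $t_+$ and $t_-$ in opposite senses has winding number zero, so $u$ returns to its initial value. Since $f=du/dt$ along the line, $[f]_{ij}=0$ for an open set of lines. Finally, $\sqrt\delta\,[f]_{ij}$ is rational, so it vanishes identically. This proves (b).

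Now put $W_{ij}=[V]_{ij}$. Free motion is a canonical transformation, so any polynomial $P$ with ${\cal S}P=0$ satisfies

$$[PV]_{ij}=P\,W_{ij},\qquad \big[\{P,V\}\big]_{ij}=\{P,W_{ij}\}, \tag{8}$$

where the braces are Poisson brackets.

We next calculate $W_{12}$. Define

$$T_{ij}=\vec r_i\times\vec p_j+\vec r_j\times\vec p_i,\qquad Q_{ij}=\vec r_i\cdot\vec p_j-\vec r_j\cdot\vec p_i. \tag{9}$$

Together with the $L_i$, these generate the group $U(N)$ acting on the coordinates $z_j=x_j+iy_j$. The $L_i$ and either one of the two families in (9) already generate it, since $\{L_i,T_{ij}\}\propto Q_{ij}$ and $\{L_i,Q_{ij}\}\propto T_{ij}$. We abbreviate $T=T_{12}$, $Q=Q_{12}$ and $\ell=L_1+L_2$. All of these are constant under free motion.

Let $c_{ij}=\vec r_i\cdot\vec r_j/X_{ij}$ be the cotangent of the relative angle. We have $\vec r_j\cdot\vec r_k/(X_{ij}X_{ik})=(1+c_{ij}c_{ik})/\vec r_i^{\,2}$. The part of $V$ which is singular at $X_{12}=0$ is therefore

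$$\frac{g_1}{2}\,\frac{\vec r_1^{\,2}+\vec r_2^{\,2}}{X_{12}^2}+g_2\,c_{12}\sum_{k\ge3}\Big(\frac{c_{1k}}{\vec r_1^{\,2}}-\frac{c_{2k}}{\vec r_2^{\,2}}\Big). \tag{10}$$

At $t=t_\pm$ the two position vectors are parallel, $\vec r_2=\kappa_\pm\vec r_1$, and hence $c_{1k}=c_{2k}$. At these points $T=L_2/\kappa+\kappa L_1$ and $\dot X_{12}=L_2/\kappa-\kappa L_1$. It follows that

$$\delta=T^2-4L_1L_2,\qquad \kappa_\pm=\frac{T\mp\sqrt\delta}{2L_1},\qquad\frac1{\kappa_\pm}=\frac{T\pm\sqrt\delta}{2L_2}. \tag{11}$$

With $R=\vec r_1^{\,2}+\vec r_2^{\,2}$, the residue of $R/X_{12}^2$ is $(\dot R\dot X_{12}-R\ddot X_{12})/\dot X_{12}^3$. Substituting $\vec r_2=\kappa\vec r_1$ shows that the numerator equals $2\ell Q$. The residue of $c_{12}$ is $\kappa\,\vec r_1^{\,2}/\dot X_{12}$. Altogether,

$$W_{12}=\frac{2g_1\,\ell Q}{\delta^{3/2}}+\frac{g_2}{\sqrt\delta}\sum_\pm\Big(\kappa_\pm-\frac1{\kappa_\pm}\Big)\sum_{k\ge3}c_{1k}(t_\pm). \tag{12}$$

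The other $W_{ij}$ follow by permuting the particles. The central step of the proof is the following.

*(c) Let $N\ge3$ and $(g_1,g_2)\ne(0,0)$. If a polynomial $P(r,p)$ satisfies $\{P,W_{ij}\}=0$ for every pair, then $P$ is invariant under $U(N)$.*

Consider first $g_2\ne0$. Treat $z_j$ and $\bar z_j$ as independent, and rotate each particle through its own complex angle:

$$z_j\to\sigma_jz_j,\qquad\bar z_j\to\sigma_j^{-1}\bar z_j, \tag{13}$$

with the momentum vectors rotated in the same way. This transformation is canonical. Decompose $P=\sum_\mu P_\mu$, where $\mu\in\mathbb Z^N$ and $P_\mu$ is multiplied by $\prod_j\sigma_j^{\mu_j}$. Choose distinct integers $n_j$ for which the numbers $n\cdot\mu$ occurring in $P$ are also distinct. Set $\sigma_j=\epsilon^{-n_j}$ and let $\epsilon\to0$. The component $P_\mu$ with the largest $n\cdot\mu$ dominates $P$.

We find the limit of $W_{12}$ at a generic point, taking $n_1>n_2$. The $L_i$ are unchanged, while $T$ and $Q$ grow like $\sigma_1/\sigma_2$. The first term of (12) thus tends to zero. On the branch $\sqrt\delta/T\to1$, Eq. (11) gives

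$$\frac{\kappa_--\kappa_-^{-1}}{\sqrt\delta}\to\frac1{L_1},\qquad\frac{\kappa_+-\kappa_+^{-1}}{\sqrt\delta}\to-\frac1{L_2}. \tag{14}$$

The leading part of $X_{12}$ is proportional to $z_1\bar z_2$, and $\kappa^2=z_2\bar z_2/(z_1\bar z_1)$. Hence $t_-$ tends to the zero of $z_1(t)$, and $t_+$ tends to the zero of $\bar z_2(t)$. Also,

$$c_{jk}=i\,\frac{z_k\bar z_j+\bar z_kz_j}{z_k\bar z_j-\bar z_kz_j}\ \to\ i\,{\rm sgn}(n_k-n_j), \tag{15}$$

provided that the four unscaled coordinates stay away from zero. We may therefore apply (15) to $c_{1k}(t_+)$, and to $c_{2k}(t_-)=c_{1k}(t_-)$. The result is

$$W_{12}\to ig_2\Big(\frac{\alpha}{L_1}-\frac{\beta}{L_2}\Big),\qquad\alpha=\sum_{k\ge3}{\rm sgn}(n_k-n_2),\qquad\beta=\sum_{k\ge3}{\rm sgn}(n_k-n_1). \tag{16}$$

These are holomorphic functions converging locally uniformly, so their derivatives converge as well. The dominant component $P_\mu$ therefore commutes with (16). This says that $\alpha\mu_1/L_1^2=\beta\mu_2/L_2^2$, and hence $\alpha\mu_1=\beta\mu_2=0$.

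The same conclusion holds for every pair. Relabel the particles so that $n_1>\dots>n_N$. The pair $(1,j)$ has $\beta=-(N-2)\neq0$, which gives $\mu_j=0$ for each $j\ge2$. The pair $(1,N)$ has $\alpha=N-2$, which gives $\mu_1=0$. Thus the dominant component has $\mu=0$ for every choice of $n$. If $P$ had any component with $\mu\ne0$, we could choose $n$ with $n\cdot\mu>0$ and obtain a contradiction. Therefore $P$ commutes with every $L_i$.

It follows that $P$ commutes with all transforms of $W_{12}$ under (13), and with their limits. Keep $\sigma_1=\sigma_2=1$, and send all the other $\sigma_k$ to infinity, or all to zero. Then $c_{1k}\to\pm i$, and (11) and (12) give the two limits

$$\frac{2g_1\,\ell Q}{\delta^{3/2}}\ \pm\ ig_2(N-2)\Big(\frac1{L_1}-\frac1{L_2}\Big)\frac{T}{\sqrt\delta}. \tag{17}$$

Taking their difference shows that $P$ commutes with $T/\sqrt\delta$. It then commutes with $\delta/T^2=1-4L_1L_2/T^2$, and so with $T$. The same is true for every $T_{ij}$, which proves (c) for $g_2\ne0$.

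Now let $g_2=0$, so that $P$ commutes with $\ell Q\delta^{-3/2}$. The functions $\ell$ and $Q$ generate commuting rotations which preserve $X_{12}$ and $\delta$. We may therefore treat separately each nonzero component with $\{P,\ell\}=iaP$ and $\{P,Q\}=ibP$, where $a$ and $b$ are integers. It satisfies

$$i\,(aQ+b\ell)\,\delta\,P=\tfrac32\,\ell Q\,\{P,\delta\}. \tag{18}$$

Removing factors of $\ell$ or $Q$ from $P$ changes neither this equation nor $(a,b)$, so assume that neither divides $P$. The quadratic forms $\ell$ and $Q$ are irreducible and not proportional, and neither divides $\delta$. Reducing (18) modulo $\ell$ gives $a=0$, and reducing it modulo $Q$ gives $b=0$. Thus $P$ commutes with every $Q_{ij}$ and every $L_i+L_j$. For $N\ge3$ these sums span all the $L_i$, and the proof of (c) is complete.

For $N=2$ this last argument gives only invariance under $\ell$ and $Q$. These are precisely the two first-order integrals found in Ref. [5].

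We can now prove (I). Write $A=\sum_{k\le m}A_k(r,-i\nabla)$, with the coefficients on the left, where $A_k(r,p)$ is homogeneous of degree $k$ in $p$ and $A_m\ne0$. We set $A_k=0$ for $k<0$. The terms of degree $m+1$ in (5) give ${\cal S}A_m=0$, so $A_m$ is a polynomial by (a). The terms of degree $m$ give

$$i{\cal S}A_{m-1}=(V'-V)A_m+\text{polynomial}.$$

By (b) and (8), $W_{12}'=W_{12}$. Equation (17) then shows that $(g_1',g_2')=(g_1,g_2)$, so $H'=H$.

Let ${\cal U}$ be the algebra generated by $K$, $D$, $h$ and $L$. It is spanned by the ordered monomials in these four operators. Their principal symbols $r^2/2$, $r\cdot p$, $p^2/2$ and $L$ are algebraically independent. By the first fundamental theorem of invariant theory [9], they generate all $U(N)$-invariant polynomials, since $\sum_j\bar z_j(p_{x_j}+ip_{y_j})=r\cdot p+iL$. Hence the principal symbols of elements of ${\cal U}$ are exactly the invariant polynomials that are homogeneous in $p$. Moreover, if $Y\in{\cal U}$ has order at most $m$, then $Y_m$ and $Y_{m-1}$ are polynomials, because $V$ enters each monomial two orders below the top.

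We claim that

$$[H,A]-\lambda A\in{\cal U}\quad\Longrightarrow\quad A\in{\cal U}. \tag{19}$$

Suppose that this fails. Take a counterexample $A$ of the smallest order $m$, and put $Y=[H,A]-\lambda A$. The three highest degrees of this equation are

$$\begin{aligned}
-i{\cal S}A_m&=Y_{m+1},\\
-i{\cal S}A_{m-1}&=\tfrac12\nabla^2A_m+\lambda A_m+Y_m,\\
-i{\cal S}A_{m-2}&=-i\,\partial_pA_m\cdot\partial_r\big(V+\tfrac12r^2\big)+\tfrac12\nabla^2A_{m-1}+\lambda A_{m-1}+Y_{m-1}.
\end{aligned}\tag{20}$$

The first line and (a) show that $A_m$ is a polynomial. Its average over $U(N)$ is the symbol of an element of ${\cal U}$, which we subtract from $A$. The new $A$ is still a counterexample. Its symbol $P=A_m$ has zero average, and $P\ne0$ because $m$ is minimal.

Since ${\cal S}$ commutes with $U(N)$, the invariant polynomial $Y_{m+1}=-i{\cal S}P$ has zero average and so vanishes. Thus ${\cal S}P=0$, and $Y$ has order at most $m$. The second line of (20) now shows that $A_{m-1}$ is a polynomial. The third line becomes

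$${\cal S}A_{m-2}=\partial_pP\cdot\partial_rV+\text{polynomial}.$$

By (b) and (8), $\{P,W_{ij}\}=0$ for every pair. By (c), $P$ is invariant. Its average is zero, so $P=0$, which is a contradiction. This proves (19).

A solution of (5) therefore lies in ${\cal U}$, and is a combination of the monomials $B_+^aB_-^bH^cL^d$. These are eigenvectors of commutation with $H$, with eigenvalues $2(a-b)$. By (4), each product $B_+^bB_-^b$ is a polynomial in $H$ and $\Lambda^2$. This gives (6) and completes the proof of (I).

Several consequences follow at once. Integrability would require $2N\ge6$ independent commuting integrals, whereas there are only three. No Darboux transformation connects the model to free oscillators, and no shift operator takes $g$ to $g+1$. The former conclusion is in line with the result of Berest and Veselov [10] that such transforms of the Laplacian are singular only on hyperplanes.

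Next, $\Psi_0$ is an eigenstate of $H$, $L$ and $\Lambda^2$, and it is annihilated by $B_-$. The states which differential ladder operators can create from it are therefore exactly

$$B_+^n\Psi_0\ \propto\ M(-n,E_0,r^2)\,\Psi_0,\qquad E=E_0+2n, \tag{21}$$

where $M$ is the confluent hypergeometric function. This is the tower found in Ref. [4]. In the CSM the same procedure gives the entire spectrum.

The classical problem has the same answer. If $A$ is a first integral which is polynomial in the momenta, then ${\cal S}A_m=0$ and ${\cal S}A_{m-2}=\partial_pA_m\cdot\partial_r(V+r^2/2)$. By (a), (b) and (c), $A_m$ is $U(N)$-invariant. Since ${\cal S}r^2=2\,r\cdot p$ and ${\cal S}(r\cdot p)=p^2$, the invariants annihilated by ${\cal S}$ are the polynomials in

$$p^2,\qquad L,\qquad C=r^2p^2-(r\cdot p)^2. \tag{22}$$

Induction on $m$ shows that $A$ is a polynomial in $H$, $L$ and $C+2r^2V$.

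Finally, we ask whether a different potential could keep the correlation (1) and be integrable. Let $\Omega$ be the connected region in which $X_{ij}>0$ for all $i<j$. Its boundary contains a face of each wall $X_{i,i+1}=0$. Let $s$ be the distance to such a face.

**(II)** *Let $N\ge3$, and let $\widetilde H=-\frac12\nabla^2+{\cal V}$ with ${\cal V}$ smooth in $\Omega$. Suppose that, near some point of each face $X_{i,i+1}=0$, the function $s^2{\cal V}$ is smooth up to the wall and equals $g(g-1)/2$ on it, where $g$ is real and not an integer. Then the principal symbol of every differential operator with smooth coefficients on $\Omega$ that commutes with $\widetilde H$ is a polynomial in the three quantities (22). Consequently, $\widetilde H$ has at most three algebraically independent commuting integrals.*

The hypothesis holds whenever $\widetilde H$ has an eigenfunction $F\prod_{i<j}|X_{ij}|^g$, with $F$ smooth and positive in $\Omega$ and near those boundary points. The factor $F$ may contain any such confinement or additional Jastrow correlations. The hypothesis also holds for the planar variants in Ref. [6] when their exponent is not an integer.

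Let $A$ commute with $\widetilde H$, and let $P=A_m$. As before, ${\cal S}P=0$ and $P$ is a polynomial. We first show that, on the wall, $P$ is even in the normal momentum $p_s$. For flat walls and constant symbols this is a theorem of Taniguchi [11], and we adapt his reduction to one dimension.

Use normal coordinates $(s,y)$ near the given point. The functions of the form $\sum s^j(\log s)^lf_{jl}(s,y)$, with finitely many integers $j$ and $l\geq0$ and with $f_{jl}$ smooth up to the wall, form a ring. It contains ${\cal V}$, and it is closed under differentiation and under integration in $s$. The equation $[\widetilde H,A]=0$ expresses each ${\cal S}A_k$ through ${\cal V}$ and the higher symbols. By (a) and descending induction on $k$, all the coefficients of $A$ belong to this ring.

Expand the coefficients at $s=0$. Give weight $1$ to $\partial_s$, $\partial_y$ and $1/s$, and weight $0$ to $\log s$ and to functions of $y$. Commuting $\partial_y$ with a function lowers the weight. In the terms of highest weight, we may therefore treat $y$ and $\eta=-i\partial_y$ as parameters. The highest part of $\widetilde H$ is $({\cal L}+|\eta|^2)/2$, where

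$${\cal L}=-\partial_s^2+\frac{g(g-1)}{s^2}. \tag{23}$$

The highest part of $A$, of weight $w$ say, commutes with ${\cal L}$.

An ordinary differential operator commuting with ${\cal L}$ has a constant leading coefficient, and it can have odd order only if $g$ is an integer [11]. It is therefore a polynomial in ${\cal L}$. So the highest part of $A$ is $\sum_kf_k(y,\eta){\cal L}^k$, where $f_k$ has degree $w-2k$ in $\eta$. This operator contains derivatives of order $w$, so $w\le m$. If $w<m$, then $P$ vanishes on the wall. If $w=m$, then $P=\sum_kf_k\,p_s^{2k}$ on the wall. In both cases $P$ is even in $p_s$. This is an algebraic condition, so it extends to the whole smooth part of the wall.

We now show that such a polynomial commutes with $\ell$ and $Q$, taking the wall $X_{12}=0$ for definiteness. The rotations generated by $\ell$ and $Q$ preserve both the evenness and the equation ${\cal S}P=0$, so these hold for each component $(a,b)$ separately. Suppose that $(a,b)\ne(0,0)$ occurs, and take a nonzero polynomial $P$ of the lowest degree with these properties.

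A geodesic of the wall has $p_s=0$ and a purely normal acceleration. Since ${\cal S}P=0$ and $\partial P/\partial p_s=0$ there, $P$ is constant along it. Parametrize the wall by $z_1=\rho\cos\psi\,e^{i\phi}$ and $z_2=\rho\sin\psi\,e^{i\phi}$. Its metric is $d\rho^2+\rho^2(d\phi^2+d\psi^2)$ plus the flat metric of the other particles, and $p_\phi=\ell$, $p_\psi=Q$. Along a geodesic with $(\ell,Q)\neq(0,0)$ the other particles move uniformly, and in a suitable affine parameter $\tau$,

$$\rho=\rho_0\sqrt{1+\tau^2},\qquad(\phi,\psi)=(\phi_0,\psi_0)+\frac{(\ell,Q)}{\sqrt{\ell^2+Q^2}}\,\arctan\tau. \tag{24}$$

The angles enter $P$ only through the factor $e^{i(a\phi+b\psi)}$. Hence $P$ is an algebraic function of $\tau$ multiplied by

$$\Big(\frac{1+i\tau}{1-i\tau}\Big)^{\nu/2},\qquad\nu=\frac{a\ell+bQ}{\sqrt{\ell^2+Q^2}}. \tag{25}$$

For irrational $\nu$ this factor is transcendental, so the constant value of $P$ must be zero. Such geodesics are dense. It follows that $P$ vanishes on all real lines tangent to the wall, and these fill an open part of the real hypersurface $\delta=0$.

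The polynomial $\delta$ is irreducible: for generic $p$ it is a quadratic form of rank three in $r$, and it has no factor depending on $p$ alone. Therefore $\delta$ divides $P$. But $\delta$ is annihilated by ${\cal S}$, commutes with $\ell$ and $Q$, and is proportional to $p_s^2$ on the wall. So $P/\delta$ has all the properties of $P$ and a lower degree, which is a contradiction.

The principal symbol thus commutes with every $Q_{i,i+1}$ and with $L_1+L_2$. The $Q_{i,i+1}$ generate $SO(N)$, which carries $L_1+L_2$ into every $L_i+L_j$. For $N\ge3$ the symbol is therefore $U(N)$-invariant, and so is a polynomial in the quantities (22). The dimension of the space of integrals of order at most $m$ then grows at most like $m^3$. Four algebraically independent commuting integrals would make it grow at least like $m^4$. This proves (II).

To summarize, we have found every differential integral, ladder operator and shift operator of the Hamiltonian (2) for $N\ge3$. All of them come from rotations and the $SU(1,1)$ algebra, so the integrability found for two particles does not extend to any larger number. For non-integer $g$, changing the potential cannot restore it. These results concern operators of finite order. They do not give the remaining energy levels, and they allow special exact states, such as those of Ref. [5], which are not created by ladder operators. Statement (I) includes integer $g$, but we do not know whether (II) extends to that case.
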